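\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oD}{\mathrm{oD}}
\newcommand{\oP}{\mathrm{oP}}
\newcommand{\oH}{\mathrm{oH}}
\newcommand{\tD}{\mathrm{tD}}
\newcommand{\oDD}{\mathrm{o}\Delta}
\newcommand{\tDD}{\mathrm{t}\Delta}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Genus three surfaces with two mirror planes]{Triply periodic minimal
surfaces of genus three with two mirror planes}
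\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an embedded triply periodic minimal surface of genus 3 with two
non-parallel mirror planes belongs to Meeks' family or to one of the families
$\oDD$ and $\oH$ of Chen and Weber. We also prove their conjectures that the
period problems of these two families have unique solutions. Each family is
therefore a single real analytic disk, whose closure meets Meeks' family along
one curve. In contrast, an $\oDD$ surface is not determined by its lattice.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the embedded triply periodic minimal surfaces (TPMS) of
genus three that have two non-parallel mirror planes. The central step is a
uniqueness theorem for two period problems of Chen and Weber.

Most of the classical TPMS of genus 3 lie in the explicit 5-dimensional family
$\cM$ of Meeks~\cite{Mee90}. Chen and Weber~\cite{CW1,CW2} found two
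2-parameter families outside $\cM$. Both are generated by a minimal polygon in
an axis parallel box. The polygon meets the lateral faces orthogonally, and it
has two straight edges along midlines of the top and bottom faces. In the class
$\cD$ of~\cite{CW1}, it is a hexagon and the two edges are perpendicular. In the
class $\cO$ of~\cite{CW2}, it is a centrally symmetric octagon and the two edges
are parallel.

In both classes, the Gauss map and the height differential can be written as
\begin{equation}\label{eq:data}
  G^2=\rho^2\,\frac{z+a}{b-z},\qquad
  dh^2=\frac{dz^2}{(z^2-\kappa)(t^2-z^2)},
\end{equation}
with $\kappa=1$ for $\cD$ and $\kappa=-4$ for $\cO$. Here $\rho>0$,
$t>\max\{a,b\}$, and $(a,b)$ ranges over
\[
  \Omega_1=\{a>1,\ b>1\}\qquad\text{or}\qquad \Omega_{-4}=\{a+b>0\}.
\]
(In~\cite{CW1}, $G$ and $\rho$ are replaced by their reciprocals.
In~\cite{CW2}, our $z,a,b,t$ are called $\zeta,\alpha,\beta,\tau$.) Exchanging
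$a$ and $b$ gives a congruent surface.

After eliminating $\rho$, one period condition remains. It holds when $a=b$,
which gives the classical families $\oD$ and $\oP$ in $\cM$. The solutions with
$a\ne b$ form the family $\oDD$ for $\kappa=1$ and the family $\oH$ for
$\kappa=-4$. Chen and Weber proved that for any $a\neq b$ at least one $t$ is a
solution. For each of the two families they conjectured that this $t$ is unique
\cite[\S4]{CW1}, \cite[\S4]{CW2}.

\medskip

Our first result proves both conjectures.

\begin{theorem}\label{thm:unique}
For $\kappa\in\{1,-4\}$ there is a real analytic function
$T_\kappa$ on $\Omega_\kappa$, with
$T_\kappa(a,b)=T_\kappa(b,a)>\max\{a,b\}$, such that the period condition for
\eqref{eq:data} holds if and only if
\[
  a=b\qquad\text{or}\qquad t=T_\kappa(a,b).
\]
In particular, each of $\oDD$ and $\oH$ is a connected real analytic family,
parametrized by the disk $\Omega_\kappa\cap\{a<b\}$. It continues analytically
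across the Meeks locus $a=b$, which it meets transversally in the connected
curve $t=T_\kappa(a,a)$.
\end{theorem}

The definitions of $\cD$ and $\cO$ prescribe the shape of a fundamental piece
and the position of its straight lines. Our second result removes these
assumptions.

\begin{theorem}\label{thm:class}
A TPMS of genus 3 outside $\cM$ has two non-parallel mirror planes if and only
if it is similar to a surface in $\oDD$ or in $\oH$.
\end{theorem}

It is natural to hope that the lattice could replace $(a,b)$ as a parameter.
This fails already for the subfamilies $\tD\subset\oD$ and $\tDD\subset\oDD$,
whose box has a square base.

\begin{proposition}\label{prop:fold}
There is an open interval of numbers $B$ for which the lattice spanned by
$(4B,0,0)$, $(0,4B,0)$ and $(2B,2B,2)$ is the lattice of a $\tD$ surface and of
two non-congruent $\tDD$ surfaces.
\end{proposition}

\medskip

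We now relate these results to earlier work.

The existence proofs in~\cite{CW1,CW2} use the intermediate value theorem. They
leave open whether the solution set is smooth, and whether it has more than one
sheet. Local information is available in special places. Traizet~\cite{Tra08}
constructed families near limits with small catenoidal necks, and~\cite{CW2}
proves uniqueness for the balance equation in that limit of $\oH$. Koiso,
Piccione and Shoda~\cite{KPS18} proved local rigidity of non-degenerate TPMS and
found the bifurcation instance on $\tD$ where $\tDD$ begins.

Organizing TPMS by the symmetries of the branched values of the Gauss map goes
back to Schwarz, and was done systematically by Fogden and Hyde~\cite{FH92}.
Fujimori and Weber~\cite{FW09} constructed many examples from pieces bounded by
vertical mirror planes. Our proof of Theorem~\ref{thm:class} uses both points of
view.

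The period condition compares two ratios of periods on a curve of genus 2. We
transfer it to the Richelot dual of that curve~\cite{Ric37,BM88}. There the two
ratios become centers of mass of two intervals, and changing $t$ moves them in
opposite directions. Richelot's transformation is classical, but we know of no
earlier use of it for this problem.

We do not classify the surfaces whose mirror planes are all parallel, and we do
not determine the exact number of surfaces with a given lattice.

\medskip

The paper is structured as follows.

In Section~\ref{sec:period} we derive the Weierstrass data and the period
conditions from the two mirror planes. Section~\ref{sec:gauss} shows that all
cases other than $\cD$ and $\cO$ lead to Meeks surfaces, which proves
Theorem~\ref{thm:class}. Section~\ref{sec:unique} proves the uniqueness
conjectures. In Section~\ref{sec:meeks} we continue the solutions across the
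Meeks locus and complete the proof of Theorem~\ref{thm:unique}.
Section~\ref{sec:tetra} treats the tetragonal case and proves
Proposition~\ref{prop:fold}.

\section{Weierstrass Data and Period Conditions}\label{sec:period}

By a TPMS of genus 3 we mean a connected embedded minimal surface
$\tilde\Sigma\subset\R^3$ whose orientation preserving translations form a
lattice $\Lambda$ with $\tilde\Sigma/\Lambda$ compact of genus 3. Its symmetry
group is crystallographic. We use the following facts from~\cite{Mee90}. The
Gauss map $G$ has degree 2 on $\tilde\Sigma/\Lambda$. The point reflection in
any of its branch points is a symmetry of $\tilde\Sigma$, and it exchanges the
two sheets. The surface is given by
\[
  \re\int\Big(\tfrac12(G^{-1}-G),\ \tfrac i2(G^{-1}+G),\ 1\Big)\,dh,
  \qquad dh=\frac{2G\,dG}{\sqrt{F(G)}},
\]
where $F$ is a polynomial of degree 7 or 8 with simple roots. The family $\cM$
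consists of the surfaces with
\begin{equation}\label{eq:meeksF}
  G^8\,\overline{F(-1/\overline G)}=F(G).
\end{equation}
This says that the branched values are antipodal and that the associate angle is
one of the two found by Meeks.

Suppose that $\tilde\Sigma$ has two non-parallel mirror planes. The reflections
generate a dihedral group of order $4$, $6$, $8$ or $12$. So we may assume that
the planes are vertical, that one is $y=0$, and that they meet at the angle
$\pi/n$ with $n\in\{2,3\}$.

Since $\tilde\Sigma$ is connected, embedded and not flat, it meets each of its
mirror planes, and does so orthogonally. Hence the reflections commute with the
normal map and preserve the second fundamental form, which is a multiple of
$\re(dG^2/\sqrt F)$. It follows that $F$ has real coefficients and that
$F(e^{2\pi i/n}G)=e^{8\pi i/n}F(G)$. Thus $F$ is even if $n=2$, and contains
only the powers $G,G^4,G^7$ if $n=3$. In both cases
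\[
  dh^2=\frac{dw^2}{P(w)},\qquad w=G^n,
\]
for a real polynomial $P$ with simple roots. If $n=2$, then $P$ is a quartic
with $P(0)\ne0$. If $n=3$, then $P$ is a cubic with $P(0)=0$.
Condition~\eqref{eq:meeksF} becomes
\begin{equation}\label{eq:meeksP}
  w^4P\big((-1)^n/w\big)=P(w).
\end{equation}
The substitutions $w\mapsto -w$ and $w\mapsto1/w$ correspond to rigid motions.

The real roots of $P$, together with $0$ and $\infty$, divide the real $w$-axis
into open intervals. Along a curve in $\tilde\Sigma$ over one of these intervals,
$\vartheta=\arg G$ is a constant multiple of $\pi/n$, and
\begin{equation}\label{eq:horizontal}
  d(x+iy)=\tfrac12e^{i\vartheta}\big(|G|^{-1}\,\overline{dh}-|G|\,dh\big).
\end{equation}
If $P>0$, then $dh$ is real, and the curve lies in a vertical plane with
direction $e^{i\vartheta}$ that meets the surface orthogonally. We call it a
\emph{mirror arc}. If $P<0$, then the curve is a horizontal segment with
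direction $ie^{i\vartheta}$ and length element $\frac12(|G|+|G|^{-1})|dh|$. We
call it a \emph{straight arc}. By Schwarz reflection, the reflection in the
plane, or the half-turn about the segment, is a symmetry.

We call a vertical mirror plane a \emph{wall} if its direction is a multiple of
$\pi/n$.

\begin{lemma}\label{lem:columns}
\begin{enumerate}
\item The walls divide $\R^3$ into congruent vertical \emph{columns}, over
rectangles if $n=2$ and over equilateral triangles if $n=3$.
\item The walls meet $\tilde\Sigma$ exactly in the closure of the union of the
mirror arcs.
\item A straight arc lies in one column, on a line of symmetry of a horizontal
cross section.
\item If $n=2$, a branch point over a non-real $w$ lies on the central axis of
a column.
\end{enumerate}
\end{lemma}

\begin{proof}
The walls form a locally finite arrangement that is invariant under its own
reflections and under $\Lambda$. This gives (1). Along the intersection of
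$\tilde\Sigma$ with a wall, $w$ is real, and then $dh$ is real
by~\eqref{eq:horizontal}. This gives (2). The half-turn about a straight arc and
the point reflection in a branch point both permute the walls. In (3) and (4)
they fix a point that lies on no wall, so they preserve the column of that point.
\end{proof}

For the rest of this section let $n=2$. For a subset $E$ of the real axis put
\[
  \Pi(E)=\int_E\big(|w|^{1/2}-|w|^{-1/2}\big)\frac{dw}{\sqrt{|P(w)|}}.
\]
By~\eqref{eq:horizontal}, a mirror arc over $E$ has horizontal displacement
$\pm\frac12\Pi(E)$, where the sign is determined by that of $dh$.

\begin{proposition}\label{prop:types}
After replacing $w$ by $-w$ if necessary, $P$ has one of the following types.
\begin{enumerate}
\item[I.] $P(0)>0$, with two positive and two negative roots.
\item[II.] $P(0)>0$, with two negative and two non-real roots.
\item[III.] $P(0)>0$, with four non-real roots.
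\item[IV.] $P(0)>0$, with four positive roots $w_1<w_2<w_3<w_4$.
\item[V.] $P(0)<0$, with two positive and two negative roots.
\end{enumerate}
Let $E_\pm=\{w:\pm w>0,\ P(w)>0\}$, except that $E_+=(w_2,w_3)$ for type
\textup{IV}. Then
\begin{equation}\label{eq:Pi}
  \Pi(E_+)=\Pi(E_-)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $S\subset\tilde\Sigma$ be a component of the preimage of the sector
$0<\arg G<\pi/2$. It lies in one column, say $(-A,A)\times(-B,B)\times\R$. On
$\partial S$, the mirror arcs over $w>0$ lie in $y=\pm B$ and the straight arcs
over $w>0$ lie in $x=0$. Over $w<0$ they lie in $x=\pm A$ and in $y=0$,
respectively. A straight arc between two roots of $P$ has both ends on walls. So
it crosses the whole column and meets the central axis.

Suppose first that $P(0)$ and the leading coefficient have opposite signs. Using
$w\mapsto1/w$, we may assume $P(0)<0$. Two straight arcs then meet on the axis,
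at a point with vertical normal. The composition of their half-turns is the
half-turn about the axis. It commutes with the normal map at that point, hence
everywhere. So the normal is vertical at all points of $\tilde\Sigma$ on the
axis. But $P$ has an odd number of roots on each half-axis. Either it has a
non-real root, or it has three roots on one half-axis and so a straight arc
between two of them. In both cases we find a point on the axis with
$w\ne0,\infty$, a contradiction.

Hence $P$ has an even number of roots on each half-axis. Walls of both
directions meet $\tilde\Sigma$, so $P$ is positive somewhere on each half-axis.
This leaves the five types. It remains to prove~\eqref{eq:Pi}.

\emph{Type I.} Here $S$ is a hexagon. Its straight arc over $w<0$ crosses the
column, so the vertices over $0$ and $\infty$ lie on opposite walls $x=\pm A$.
The two mirror arcs over $E_+$ join these vertices to $x=0$. When traversed with
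increasing $w$, they have the same displacement, while $dh$ has opposite signs
on them. Thus $\Pi(E_+)=0$. The same argument applies to $E_-$.

\emph{Type II.} Here $S$ is an octagon, symmetric about a branch point on the
axis. Let $-s<-r$ be the real roots, and let $V_1,\dots,V_5$ be consecutive
vertices over $-r,0,\infty,-s,-r$. The point reflection maps $V_1$ to $V_5$, and
the arc $V_4V_5$ crosses the column. So $V_1$ and $V_4$ lie on the same wall
$x=\pm A$, and this wall also contains $V_2$ and $V_3$. Thus $\Pi(E_+)=0$.
Moreover $y(V_1)=y(V_4)=0$ and $y(V_2)=y(V_3)$, and $dh$ keeps its sign from
$V_1$ to $V_4$. Thus $\Pi(E_-)=0$.

\emph{Type III.} A boundary curve of $S$ consists of mirror arcs, alternately
over $E_+$ and $E_-$, and $dh$ keeps its sign along it. Each circuit of the real
axis changes $x$ and $y$ by the same amounts $\pm\frac12\Pi(E_+)$ and
$\pm\frac12\Pi(E_-)$. These vanish because the curve stays in the closed column.

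\emph{Type IV.} The arc over $E_+$ joins two straight arcs in $x=0$, so
$\Pi(E_+)=0$. Both straight arcs cross the column. Hence the arcs over $(0,w_1)$
and $(w_4,\infty)$ lie in the same wall $y=\pm B$. The arc over $E_-$ joins
them, so $\Pi(E_-)=0$.

\emph{Type V.} The arc over $E_+$ joins two straight arcs in $x=0$, and the arc
over $E_-$ joins two straight arcs in $y=0$.
\end{proof}

For type I, a real M\"obius transformation moves the roots of $P$ to
$\pm1,\pm t$. For type II, one moves them to $\pm2i,\pm t$. We choose it so that
$w=0$ and $w=\infty$ go to points $-a$ and $b$ with $-t<-a<b<t$. Up to dilation,
we arrive at the data~\eqref{eq:data}. Put
\[
  u=\frac{z+a}{b-z}=\frac{w}{\rho^2},\qquad
  M_\pm=\frac{\int_{E_\pm}|u|^{1/2}\,|dh|}{\int_{E_\pm}|u|^{-1/2}\,|dh|}.
\]
The $M_\pm$ are real analytic in $(a,b,t)$, and~\eqref{eq:Pi} reads
$\rho^2M_+=\rho^2M_-=1$. Eliminating $\rho$ leaves the period condition
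\begin{equation}\label{eq:period}
  M_+=M_-.
\end{equation}

These are exactly the conditions of Chen and Weber. In their notation, with the
factor $\rho$ omitted, $M_+=(J_2+J_4)/(I_2+I_4)$ and $M_-=(J_1+J_5)/(I_1+I_5)$
in~\cite{CW1}, while $M_+=I_2/J_2$ and $M_-=(I_1+I_3)/(J_1+J_3)$ in~\cite{CW2}.
We use two results from Sections 2 and 3 of these papers. Every solution
of~\eqref{eq:period} defines an embedded TPMS of genus 3 with two perpendicular
mirror planes. Its branched values are antipodal only if $a=b$.

The substitution $z\mapsto-z$ gives
\begin{equation}\label{eq:swap}
  M_\pm(b,a,t)=1/M_\pm(a,b,t).
\end{equation}
For $a=b$ we therefore have $M_\pm=1$ and $\rho=1$, and~\eqref{eq:meeksP} holds.

\section{Cases with Antipodal Branched Values}\label{sec:gauss}

We now show that the remaining cases give nothing new.

\begin{proposition}\label{prop:trivial}
Surfaces of types \textup{III}, \textup{IV} and \textup{V} belong to $\cM$.
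\end{proposition}

\begin{proof}
For types III and IV, write $P$ as a multiple of
$\prod_{j=1}^2(w^2-2c_je^{s_j}w+e^{2s_j})$ with real $c_j,s_j$. For type IV, let
the first factor have the roots $w_2,w_3$. With $w=\pm e^s$, the
conditions~\eqref{eq:Pi} become $\int_\R\sinh(s/2)\,\omega_\pm(s)\,ds=0$, where
\[
  \omega_\pm(s)=\big|(\cosh(s-s_1)\mp c_1)(\cosh(s-s_2)\mp c_2)\big|^{-1/2}
\]
if $\pm e^s\in E_\pm$, and $\omega_\pm(s)=0$ otherwise. For $\omega=\omega_\pm$
and any $s_0$, it follows that
\begin{equation}\label{eq:reflect}
  \int_0^\infty\sinh\frac\xi2\,\big(\omega(s_0+\xi)-\omega(s_0-\xi)\big)\,d\xi
  =-\sinh\frac{s_0}2\int_\R\cosh\frac s2\,\omega(s)\,ds.
\end{equation}
In particular, the left side has the same sign for $\omega_+$ and $\omega_-$.

For type III we have $|c_j|<1$. With $s_0=(s_1+s_2)/2$,
\[
  \omega_\pm(s_0-\xi)^{-2}-\omega_\pm(s_0+\xi)^{-2}
  =\pm2(c_1-c_2)\sinh\frac{s_1-s_2}2\,\sinh\xi.
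\]
So~\eqref{eq:reflect} forces $c_1=c_2$ or $s_1=s_2$, and then $s_0=0$. Either
alternative gives~\eqref{eq:meeksP}.

For type IV take $s_0=s_1$. The support of $\omega_+$ is symmetric about $s_1$,
and on it $\cosh(s-s_2)<c_2$. For $\xi>0$, the difference
$\omega_\pm(s_1+\xi)-\omega_\pm(s_1-\xi)$ therefore has the sign of
$\pm(s_1-s_2)$ on the support. So~\eqref{eq:reflect} forces $s_1=s_2=0$, which
gives~\eqref{eq:meeksP}.

For type V we normalize as for type I. We obtain~\eqref{eq:data} with $\kappa=1$
and the sign of $dh^2$ reversed, and again $\rho^2M_\pm=1$. Now $E_+$ is $|z|<1$
and $E_-$ is $|z|>t$. Suppose that $a<b$. We have
\[
  M_+=\frac{a+\bar z}{b-\bar z},\qquad M_-=\frac{1+a\bar v}{1-b\bar v}.
\]
Here $\bar z$ is the mean of $z$ on $(-1,1)$ for the measure
$|dh|/\sqrt{ab+(b-a)z-z^2}$, and $\bar v$ is the mean of $v=1/z$ on
$(-1/t,1/t)$ for the measure $|dh|/\sqrt{1-(b-a)v-abv^2}$. Since $|dh|$ is even,
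$\bar z<0<\bar v$. Thus $M_+<1<M_-$, a contradiction. The case $a>b$ is
symmetric. Hence $a=b$ and $\rho=1$, and~\eqref{eq:meeksP} holds.
\end{proof}

\begin{proposition}\label{prop:three}
If $n=3$, then $\tilde\Sigma$ belongs to $\cM$ or has a horizontal mirror plane.
\end{proposition}

\begin{proof}
Now $P$ changes sign at $0$ and at $\infty$, as well as at its other real roots.
So both ends of a straight arc lie on walls. By Lemma~\ref{lem:columns}, the arc
is a full altitude of a triangle. A point of $\tilde\Sigma$ on an edge of a
column has a vertical normal. Conversely, mirror arcs of three directions meet
at any point over $w=0$ or $w=\infty$, so such a point lies on an edge. Hence
every straight arc has exactly one end over $\{0,\infty\}$.

It follows that $P$ has three real roots. After replacing $w$ by $-w$ if
necessary,
\[
  P=C\,w(w-w_1)(w\mp w_2),\qquad w_1,w_2>0,
\]
and the straight arcs lie over $(0,w_1)$ and $\pm(w_2,\infty)$. For the upper
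sign, $w_1<w_2$ and $C<0$. Let $c=\sqrt{w_1w_2}$. The involution
$w\mapsto\pm c^2/w$ exchanges the two intervals and preserves $|dh|$. Put
\[
  L=\int_0^{w_1}(w/c)^{1/3}\,|dh|,\qquad L'=\int_0^{w_1}(w/c)^{-1/3}\,|dh|.
\]
The two altitudes have lengths $\frac12(c^{1/3}L+c^{-1/3}L')$ and
$\frac12(c^{1/3}L'+c^{-1/3}L)$. These are equal, so $c=1$ or $L=L'$.

For the upper sign, $w_1<c$ gives $L<L'$. For the lower sign, apply Cauchy's
theorem to $(w/c)^{-1/3}dh$ in the upper half plane. Let $L_1$ and $L_2$ be the
absolute values of its integrals over $(w_1,\infty)$ and $(-w_2,0)$. Then
\[
  L_1+e^{-\pi i/2}L'+e^{-4\pi i/3}L_2+e^{-11\pi i/6}L=0.
\]
Multiplying by $e^{4\pi i/3}$ and taking imaginary parts gives
$L'=2L+\sqrt3L_1>L$.

So $w_1w_2=1$ in both cases. For the lower sign this is~\eqref{eq:meeksP}. For
the upper sign, on the circle $w=e^{i\varphi}$ we have
\[
  dh^2=\frac{d\varphi^2}{C(w_1+w_2-2\cos\varphi)}<0.
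\]
The corresponding curve is horizontal and has horizontal normals, so it lies in
a mirror plane.
\end{proof}

The two cases in this proof are the classical rPD and H surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\tilde\Sigma\notin\cM$ have two non-parallel mirror planes. By
Proposition~\ref{prop:three} it has two perpendicular ones, so we may take $n=2$.
By Propositions~\ref{prop:types} and~\ref{prop:trivial} it has type I or II.
Hence it has the data~\eqref{eq:data} and satisfies~\eqref{eq:period}, with
$a\ne b$. So it belongs to $\oDD$ or $\oH$. The converse is the result
of~\cite{CW1,CW2} quoted after~\eqref{eq:period}.
\end{proof}

\section{Uniqueness of Non-Trivial Solutions}\label{sec:unique}

This section is devoted to the following statement, which contains the two
conjectures.

\begin{theorem}\label{thm:monotone}
Let $(a,b)\in\Omega_\kappa$ with $a<b$. Then $\partial M_+/\partial t<0$ and
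$\partial M_-/\partial t>0$ for all $t>b$, and exactly one $t$
solves~\eqref{eq:period}.
\end{theorem}

We begin with a real form of Richelot's transformation~\cite{Ric37,BM88}. We
include a proof, since the intervals of integration matter.

\begin{lemma}\label{lem:richelot}
Let $f(u)=u^2+f_1u+k^2$ and $g(u)=u^2+g_1u+l^2$ be real polynomials with simple
roots, where $k,l>0$ and $k\ne l$. Assume that $g>0$ on $[0,\infty)$. Put
\[
  U=\frac{X^2-l^2}{k^2-l^2},\qquad V=1-U,\qquad H(X)=2X+Uf_1+Vg_1,
\]
and let $J$ be the set of $X$ between $k$ and $l$ with $H(X)>0$. Then for every
polynomial $L$ of degree at most one,
\[
  \int_{\{u>0,\ f(u)>0\}}\frac{L(u)\,du}{\sqrt{u\,f(u)\,g(u)}}
  =2\int_J\frac{L(X)\,dX}{\sqrt{H(X)\,(X^2-l^2)(k^2-X^2)}}.
\]
\end{lemma}

\begin{proof}
Since $Uk^2+Vl^2=X^2$, we have
\begin{equation}\label{eq:pencil}
  Uf(u)+Vg(u)=(u-X)^2+H(X)\,u.
\end{equation}
Let $X$ lie strictly between $k$ and $l$, so that $U,V>0$. The function
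\[
  \sigma(X)=\frac{H(X)}U=f_1-g_1+\frac{2X+g_1}{U}
  \qquad\text{satisfies}\qquad
  \sigma'(X)=-\frac{2g(X)}{(k^2-l^2)U^2}.
\]
Note that $2l+g_1=g(l)/l>0$. So as $X$ moves from $l$ to $k$, $\sigma$ decreases
from $+\infty$ to $2k+f_1$, which is the minimum of $f(u)/u$ on $u>0$. Thus
$f(u)=\sigma u$ has two positive roots $u_-<u_+$, with $u_-u_+=k^2$. As $X$ runs
through $J$, they cover $\{u>0,\ f(u)>0\}$ once, up to at most one point.

Evaluating~\eqref{eq:pencil} at $u=u_\pm$ and at $u=X$ gives
\[
  Vg(u_\pm)=(u_\pm-X)^2,\qquad
  (u_+-X)(X-u_-)=\sigma X-f(X)=\frac{Vg(X)}U.
\]
In particular $u_-<X<u_+$. Also $|d\sigma/du_\pm|=(u_+-u_-)/u_\pm$. The two
roots together therefore contribute
\[
  \frac{\sqrt V\,|d\sigma|}{\sqrt\sigma\,(u_+-u_-)}
  \Big(\frac{L(u_+)}{u_+-X}+\frac{L(u_-)}{X-u_-}\Big)
  =\frac{\sqrt V\,L(X)\,|d\sigma|}{\sqrt\sigma\,(u_+-X)(X-u_-)}
  =\frac{2L(X)\,|dX|}{|k^2-l^2|\sqrt{UVH}},
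\]
where the first equality holds because $L$ is affine. This is the integrand on
the right side.
\end{proof}

Let $a<b$, so that $|a|<b$. In the coordinate $u$, $dh^2$ is a positive multiple
of $du^2/(fg)$, where
\[
  f=\frac{(bu-a)^2-\kappa(u+1)^2}{b^2-\kappa},\qquad
  g=\frac{t^2(u+1)^2-(bu-a)^2}{t^2-b^2}.
\]
We set
\begin{equation}\label{eq:kl}
  k=\sqrt{\frac{a^2-\kappa}{b^2-\kappa}},\qquad
  \mu=\frac ab,\qquad
  l=\sqrt{\frac{t^2-a^2}{t^2-b^2}}.
\end{equation}
Then $0<k<\mu<1<l$ if $\kappa=1$, and $|\mu|<k<1<l$ if $\kappa=-4$. Define
\[
  R(X)=(X^2-k^2)(X^2-l^2)(X-\mu)(X+1).
\]

\begin{corollary}\label{cor:means}
$M_+$ is the mean of $X$ on $(\max\{k,\mu\},l)$ for the measure
$|R(X)|^{-1/2}dX$, and $M_-$ is the mean of $X$ on $(k,1)$ for the measure
$|R(-X)|^{-1/2}dX$.
\end{corollary}

\begin{proof}
The span of $f$ and $g$ contains $(u-\mu)^2$ and $(u+1)^2$. A monic element of
this span is determined by its constant term. So~\eqref{eq:pencil}, which holds
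for all real $X$, gives $H(\mu)=H(-1)=0$. As $H(l)>0$, $H$ is a positive
multiple of $(X-\mu)(X+1)$. Lemma~\ref{lem:richelot} with $L=u$ and $L=1$ gives
the formula for $M_+$.

For $M_-$, apply the lemma to the pair $g(-u)$, $f(-u)$. This is allowed because
$f>0$ on $(-\infty,0]$. Then $H(X)$ is replaced by $-H(-X)$, a positive multiple
of $(X+\mu)(1-X)$, and $J=(k,1)$.
\end{proof}

The gain is that $t$ now enters only through the pair of roots $\pm l$.

Consider a density on a fixed interval that depends on a parameter. The
derivative of the mean of $X$ is $\Cov(X,\varphi)$, where $\varphi$ is the
logarithmic derivative of the density with respect to the parameter. This
covariance is negative if $\varphi$ is strictly decreasing in $X$. The next lemma
also allows an end point to move.

\begin{lemma}\label{lem:mean}
Let $e_1,\dots,e_6$ be distinct real numbers, with $e_1<e_2$ and no $e_j$ between
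them. Let $m$ be the mean of $X$ on $(e_1,e_2)$ for the measure
$\prod_j|X-e_j|^{-1/2}dX$. Then $\partial m/\partial e_j<0$ for $j\ge3$, and
$\partial m/\partial e_2>0$.
\end{lemma}

\begin{proof}
For $j\geq3$ we have
$\partial m/\partial e_j=\frac12\Cov\big(X,1/(X-e_j)\big)<0$.

Apply a real M\"obius transformation close to the identity to $X$, $m$ and all
$e_j$. This multiplies the form $(X-m)\prod_j|X-e_j|^{-1/2}dX$ by a constant, so
its integral remains zero. Thus $m$ depends equivariantly on the $e_j$. Hence
$\sum_jv(e_j)\,\partial m/\partial e_j=v(m)$ for every polynomial $v$ of degree
at most two. Take $v(X)=(X-e_1)(X-m)$. Then $v(e_1)=v(m)=0$ and $v(e_j)>0$ for
$j\ge2$, which gives $\partial m/\partial e_2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
As $t$ increases from $b$ to $\infty$, $k$ and $\mu$ are fixed, and $l$ decreases
from $\infty$ to $1$ with $dl/dt<0$. Increasing $l$ moves the right end point of
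the interval for $M_+$ to the right, and moves the root $-l$ to the left. By
Lemma~\ref{lem:mean}, $\partial M_+/\partial l>0$. The interval for $M_-$ does
not move, and
\[
  \frac{\partial M_-}{\partial l}=\Cov\Big(X,\,-\frac{l}{l^2-X^2}\Big)<0.
\]
This proves the two inequalities, and hence uniqueness.

Existence was proved in~\cite{CW1,CW2}, and can also be seen as follows. As
$l\to1$, the factor $((1-X)(l-X))^{-1/2}$ concentrates the measure for $M_-$ at
$X=1$, so $M_-\to1$. The measure for $M_+$ does not degenerate, so $M_+$ has a
limit less than $1$. As $l\to\infty$, the density $l\,|R(X)|^{-1/2}$ is
comparable to $X^{-2}(1-X^2/l^2)^{-1/2}$ for large $X$. It has bounded mass and
unbounded first moment. So $M_+\to\infty$, while $M_-<1$.
\end{proof}

\section{Crossing the Meeks Locus}\label{sec:meeks}

Following~\cite[\S5]{CW1}, we remove the trivial solutions by dividing by $b-a$.
By~\eqref{eq:swap}, the function
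\[
  \Phi(a,b,t)=\frac{\log M_+-\log M_-}{b-a}
\]
extends real analytically to $a=b$ and is symmetric in $a$ and $b$.

\begin{proposition}\label{prop:diagonal}
For $(a,a)\in\Omega_\kappa$, the function $\Phi(a,a,t)$ has negative derivative
in $t>a$ and exactly one zero.
\end{proposition}

\begin{proof}
Put $b=a+\varepsilon$ and $X=1+\varepsilon\theta$ in Corollary~\ref{cor:means}.
As $\varepsilon\to0+$, the values of $\theta$ at $X=k,\mu,l$ converge to
\[
  \theta_1=-\frac a{a^2-\kappa},\qquad \theta_2=-\frac1a,\qquad
  \theta_3=\frac a{t^2-a^2}.
\]
The three roots near $X=-1$ contribute a constant factor in the limit. Hence
$\varepsilon^{-1}\log M_\pm\to m_\pm$, where $m_+$ and $m_-$ are the means of
$\theta$ for the measures
\[
  \frac{d\theta}{\sqrt{|(\theta-\theta_1)(\theta-\theta_2)(\theta-\theta_3)|}}
  \ \text{ on }(\max\{\theta_1,\theta_2\},\theta_3),\qquad
  \frac{d\theta}{\sqrt{|\theta(\theta-\theta_1)(\theta-\theta_3)|}}
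  \ \text{ on }(\theta_1,0).
\]
So $\Phi(a,a,t)=m_+-m_-$.

By Theorem~\ref{thm:monotone}, $m_+$ is a limit of decreasing functions of $t$,
so $\partial m_+/\partial t\le0$. Moreover $d\theta_3/dt<0$ and
$\partial m_-/\partial\theta_3=\frac12\Cov\big(\theta,1/(\theta-\theta_3)\big)<0$.
Thus $\partial\Phi/\partial t<0$.

As $t\to\infty$ we have $\theta_3\to0$. Then $m_-\to0$, while $m_+$ has a
negative limit. As $t\to a$ we have $\theta_3\to\infty$. The measure for $m_+$
then has mass $O(\theta_3^{-1/2}\log\theta_3)$ and first moment of order
$\theta_3^{1/2}$. So $m_+\to\infty$, while $m_-<0$. Hence $\Phi$ changes sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The period condition is $(b-a)\Phi=0$. By Theorem~\ref{thm:monotone},
Proposition~\ref{prop:diagonal} and symmetry, $\partial\Phi/\partial t<0$
everywhere, and $\Phi(a,b,\cdot)$ has exactly one zero $T_\kappa(a,b)$ for each
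$(a,b)\in\Omega_\kappa$. The implicit function theorem shows that $T_\kappa$ is
real analytic. Its graph is transversal to the plane $a=b$.
\end{proof}

\begin{remark}
For $\kappa=1$, writing $m_+=m_-$ in terms of complete elliptic integrals
recovers the equation for $\overline{\oDD}\cap\oD$ in~\cite[\S5]{CW1}.
Proposition~\ref{prop:diagonal} shows that its solutions form a single smooth
curve.
\end{remark}

\section{Tetragonal Lattices}\label{sec:tetra}

Let $\kappa=1$. A solution in $\cD$ whose box has base $2A\times2B$ and height
$1$ has the lattice spanned by $(4A,0,0)$, $(0,4B,0)$ and $(2A,2B,2)$. If $t=ab$,
the symmetry $z\mapsto-t/z$ gives $A=B$; see~\cite[\S\S1, 2]{CW1}. We then write
\[
  a=\sqrt t\,e^{-\eta},\qquad b=\sqrt t\,e^{\eta},\qquad t>e^{2\eta}.
\]
The family $\tD$ is given by $\eta=0$, and $\tDD$ consists of the solutions with
$\eta>0$.

Let $K(m)$ and $E(m)$ be the complete elliptic integrals with parameter $m$. Let
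$m^*=0.8261\ldots$ be the root of $2E(m)=K(m)$, as in~\cite[\S6]{CW1}. Put
$\lambda^*=2m^*-1$ and $t^*=(1+\lambda^*)/(1-\lambda^*)$. We will only need that
$4.7<t^*<4.8$, which implies $\lambda^*<2/3$.

\begin{lemma}\label{lem:tetra}
For each $\eta>0$, exactly one $t=t(\eta)$ solves the period condition, and then
$\rho^4=b/a$. The function $t(\eta)$ is real analytic. It satisfies
$t(\eta)=O(e^{2\eta})$ as $\eta\to\infty$, and
\begin{equation}\label{eq:texp}
  \log t(\eta)=\log t^*+\frac{2}{3\lambda^*}\,\eta^2+O(\eta^4)
  \qquad\text{as }\eta\to0.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:kl}, $kl=\mu=e^{-2\eta}$. So $X\mapsto-\mu/X$ permutes the roots of
$R$ and maps $(\mu,l)$ to $(-1,-k)$. The equivariance in the proof of
Lemma~\ref{lem:mean} gives $M_+M_-=\mu$. The period condition is thus
$M_+=\sqrt\mu$.

Fix $\eta$. Then $l^2=(t-e^{-2\eta})/(t-e^{2\eta})$ decreases from $\infty$ to
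$1$ as $t$ increases. We have $\partial M_+/\partial l>0$ and
$\partial M_+/\partial k=\Cov\big(X,k/(X^2-k^2)\big)<0$. So along $k=\mu/l$,
$M_+$ has positive derivative in $l$. It tends to $\mu$ as $l\to1$, because then
$k\to\mu$, and it tends to $\infty$ as $l\to\infty$. This proves existence,
uniqueness and analyticity.

Write $l=e^{\delta-\eta}$, $D=\sinh\delta$ and $\lambda=D^{-1}\sinh\eta\in(0,1)$.
Then
\begin{equation}\label{eq:tdelta}
  t=\frac{\sinh(\delta+\eta)}{\sinh(\delta-\eta)},\qquad
  \frac{t-1}{t+1}=\lambda\,\frac{\cosh\delta}{\cosh\eta}.
\end{equation}
The substitutions $X=e^{\xi-\eta}$ and $\sinh\xi=D\theta$ turn $M_+=\sqrt\mu$
into
\begin{equation}\label{eq:chi}
  \int_{-\lambda}^1\frac{\chi(D\theta)\,d\theta}{\sqrt{p(\theta)}}=0,\qquad
  p(\theta)=(1-\theta^2)(\theta+\lambda),\quad
  \chi(\sinh\xi)=\frac{\sinh(\xi/2)}{\cosh\xi}.
\end{equation}

Let $\eta\to\infty$, so that $D\to\infty$. We have
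$\sqrt{2D}\,|\chi(D\theta)|\le|\theta|^{-1/2}$, with equality in the limit.
Suppose that $\lambda\to1$ along a sequence, and multiply~\eqref{eq:chi} by
$\sqrt{2D}$. The part with $\theta>0$ stays bounded, while the part with
$\theta<0$ tends to $-\infty$ by Fatou's lemma. This is impossible. Since
$\lambda\sim e^{\eta-\delta}$, the difference $\delta-\eta$ stays away from $0$,
and~\eqref{eq:tdelta} gives $t=O(e^{2\eta})$.

For small $D$, let $\langle\cdot\rangle$ denote the mean for $p^{-1/2}d\theta$.
Since $2\chi(s)=s-\frac58s^3+O(s^5)$, equation~\eqref{eq:chi} becomes
\[
  \langle\theta\rangle=\tfrac58D^2\langle\theta^3\rangle+O(D^4),
\]
and both sides are analytic in $(\lambda,D^2)$. The substitution
$\theta=1-2m\sin^2\varphi$ with $m=(1+\lambda)/2$ gives
$\langle\theta\rangle=2E(m)/K(m)-1$. This vanishes at $\lambda^*$. By the
standard formulas for $dE/dm$ and $dK/dm$, its derivative in $\lambda$ there is
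$-1/(2(1-\lambda^{*2}))$. Integration by parts gives
$\langle p'\rangle=\langle2p+\theta p'\rangle=0$. At $\lambda^*$ this yields
$\langle\theta^2\rangle=1/3$ and $\langle\theta^3\rangle=2\lambda^*/15$. The
implicit function theorem now gives solutions
\[
  \lambda=\lambda^*-\tfrac16\lambda^*(1-\lambda^{*2})D^2+O(D^4).
\]
They cover all small $\eta>0$, so by uniqueness they describe $t(\eta)$.
By~\eqref{eq:tdelta},
\[
  \frac{t-1}{t+1}=\lambda^*+\tfrac13\lambda^*(1-\lambda^{*2})D^2+O(D^4).
\]
Hence $\log t=\log t^*+\frac23\lambda^*D^2+O(D^4)$. Since
$\eta^2=\lambda^{*2}D^2+O(D^4)$, this is~\eqref{eq:texp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
The straight arc over $-1<z<1$ has length $\frac12\int(|G|+|G|^{-1})|dh|$. The
height of the box is $\int_1^t|dh|=K(1-t^{-2})/t$. We rescale this height to $1$
and put $\zeta=z/\sqrt t$. With $\rho^4=b/a$, we find that $B$ equals
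\[
  B(\eta,t)=\frac1{2K(1-t^{-2})}\int_{-1}^1
  \frac{\cosh\frac\eta2+\zeta\sinh\frac\eta2}{\sqrt{1-\zeta^2+2\zeta\sinh\eta}}\,
  \frac{dz}{\sqrt{(1-z^2)(1-z^2/t^2)}}.
\]
Along $\tD$, $B(0,t)$ tends to $\infty$ as $t\to1$ and to $0$ as $t\to\infty$. So
it takes every positive value.

Along $\tDD$, put $\beta(\eta)=B(\eta,t(\eta))$ and $\beta(0)=B(0,t^*)$. For
$-1<z<0$ we have $|G|^{-1}\ge e^{\eta/2}$, and $K(1-t^{-2})=O(\eta)$ as
$\eta\to\infty$ by Lemma~\ref{lem:tetra}. So $\beta(\eta)\to\infty$.

We claim that $\beta(\eta)<\beta(0)$ for small $\eta>0$. Let
$\langle\cdot\rangle$ now denote the mean on $(-1,1)$ for the density
$((1-z^2)(1-\zeta^2)(1-z^2/t^2))^{-1/2}$. The function $B$ is even in $\eta$, and
expansion under the integral gives
\begin{align*}
  \log B(\eta,t)&=\log B(0,t)
  +\Big\langle\frac{1+6\zeta^2+5\zeta^4}{8(1-\zeta^2)^2}\Big\rangle\eta^2
  +O(\eta^4),\\
  -\frac{\partial\log B(0,t)}{\partial\log t}
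  &=\Big\langle\frac{\zeta^2}{2(1-\zeta^2)}+\frac{z^2}{t^2-z^2}\Big\rangle
  +\frac{E/K-t^{-2}}{1-t^{-2}},
\end{align*}
where $E$ and $K$ are evaluated at $1-t^{-2}$. Set $t=t^*$. Then $E>1$ and $K<3$,
so the last fraction exceeds $\frac13-t^{-2}>0.28$. We now use~\eqref{eq:texp}
and $2/(3\lambda^*)>1$. The coefficient of $\eta^2$ in $\log\beta(\eta)$ is less
than
\[
  \langle\psi\rangle-0.28,\qquad
  \psi=\frac{1+2\zeta^2+9\zeta^4}{8(1-\zeta^2)^2}.
\]
The function $\psi$ is convex in $z^2$. It equals $1/8$ at $z=0$ and is less than
$3/8$ at $z=1$. So $\psi\le\frac18+\frac14z^2$. Our density lies between
$(1-z^2)^{-1/2}$ and $1.16\,(1-z^2)^{-1/2}$, so $\langle z^2\rangle\le0.58$. Thus
$\langle\psi\rangle\le0.27$, and the claim follows.

Every $B$ with $\min\beta<B<\beta(0)$ is therefore attained at two different
values of $\eta$. It remains to show that congruent $\tDD$ surfaces have the same
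$\eta$. The eight branched values lie on the great circles $G\in\R$ and
$G\in i\R$, four on each and none at the poles. Any other great circle meets each
of these in an antipodal pair. A second pair of circles carrying four values each
would thus make the branched values antipodal, which they are not. So a
congruence preserves this pair of circles, and acts on the real $w$-axis by
$w\mapsto\pm w^{\pm1}$. The two squares in the span of $f$ and $g$ vanish at
$w=\rho^2\mu$ and $w=-\rho^2$. These two points are determined by the roots of
$P$. Hence $|\log\mu|=2\eta$ is invariant under congruence.
\end{proof}

\begin{remark}
The proof shows that $\tDD$ leaves $\tD$ in the direction of narrower boxes and
later turns back. We have not proved that it turns only once.
\end{remark}

\end{document}
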